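\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oh}{\mathcal O}
\newcommand{\cX}{\mathscr X}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\bH}{\mathbf H}
\newcommand{\Dcr}{D_{\mathrm{cris}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tF}{\widetilde F}
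\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Quasi-$F$-split heights of symplectic varieties and of their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14G17, 14F30, 13A35}
\keywords{Quasi-$F$-splitting, symplectic varieties, bad reduction, Witt vectors, Cartier operator}

\begin{abstract}
Let $Y$ be a hyperk\"ahler variety, or a singular primitive symplectic variety, of dimension $2n\ge4$ over a $p$-adic field.
We show that the special fibre of every model of $Y$ with trivial relative canonical sheaf has quasi-$F$-split height $1$ or $\infty$, whatever its singularities.
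This extends a theorem of Zou on good reduction.
It follows from a formula, valid for all $Y$ with trivial canonical bundle, that expresses a finite height through $\Dcr$ of the middle cohomology.
For regular models with reduced special fibre, the formula also decides whether the height is finite.
In characteristic $p$ we prove the same dichotomy for every normal proper symplectic variety of dimension at least four with $h^{2,0}=1$, with no lifting and no hypothesis on the cohomology of the structure sheaf.
All results hold for every prime $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quasi-$F$-split height of a $K3$ surface can be any of $1,\dots,10,\infty$.
Zou \cite{Zou26} recently found that the intermediate values disappear for two classes of smooth varieties of dimension at least four.
The first consists of the good reductions of hyperk\"ahler varieties.
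The second consists of the symplectic varieties whose coherent cohomology algebra is the one expected from characteristic zero.
We remove the good reduction hypothesis from the first statement and the cohomological hypothesis from the second, and we allow singularities in both.

\subsection{Quasi-$F$-splitting}

For $X$ of characteristic $p$, the sheaf $Q_m=W_m\Oh_X/p$ is an $\Oh_X$-algebra through $\Phi_m(a)=[a]^p$.
Yobuko \cite{Yob19} defines the \emph{height} $\hgt(X)$ as the least $m$ for which $\Phi_m$ has an $\Oh_X$-linear retraction, and as $\infty$ if there is none.
One calls $X$ \emph{quasi-$F$-split} if $\hgt(X)<\infty$, and \emph{$F$-split} if $\hgt(X)=1$.

For Calabi--Yau varieties, $\hgt(X)$ is the height of the top Artin--Mazur formal group \cite{Yob19}; see \cite{NY19} for a logarithmic version.
Abelian varieties and products are treated in \cite{Yob23}.
For a normal proper $X$ of dimension $d$ with $\omega_X\simeq\Oh_X$, Baudin \cite[\S4]{Bau26} shows that $H^d(X,W\Oh_X)_\QQ\ne0$ implies quasi-$F$-splitting.
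He proves the converse if $H^{d-1}(X,\Oh_X)=0$, or if $X$ is smooth with torsion-free crystalline cohomology in degrees $d$ and $d+1$, and he shows that it fails in general.

\subsection{Beyond good reduction}

Let $X$ be smooth and proper of dimension $2n\ge4$.
If $X$ is a good reduction of a hyperk\"ahler variety, the first main theorem of \cite{Zou26} says that $\hgt(X)\in\{1,\infty\}$, and that $\hgt(X)=1$ exactly when $H^2_{\mathrm{crys}}(X/W)_\QQ$ has a slope-zero part.
The second main theorem gives $\hgt(X)\in\{1,\infty\}$ when $\omega_X\simeq\Oh_X$ and $X$ is \emph{Hodge-good}, which means $H^\bullet(X,\Oh_X)\simeq k[\eta]/(\eta^{n+1})$ with $\deg\eta=2$.

The proof of the first theorem compares $\chi(X,\Oh_X)$ with the crystalline slopes of $X$ in all degrees.
For a singular fibre, no comparison theorem determines the corresponding slopes from the generic fibre.
We work instead in the top degree, where Witt vector cohomology is right exact and its classes lift to characteristic zero.

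\subsection{Main results}

Let $K$ be a complete discretely valued field of characteristic zero with perfect residue field $k$ of characteristic $p$.
Let $Y$ be a geometrically integral projective $K$-variety of dimension $d\ge1$ with rational singularities and $\omega_Y\simeq\Oh_Y$.
Fix a projective resolution $\widetilde Y\to Y$, which may be the identity if $Y$ is smooth, and put
\[
  \bH^q=H^q_{\text{\'et}}(\widetilde Y_{\overline K},\QQ_p).
\]
A \emph{crepant model} of $Y$ is a normal algebraic space $\cX$, proper and flat over $\Oh_K$, with generic fibre $Y$ and $\omega_{\cX/\Oh_K}\simeq\Oh_{\cX}$.
Its special fibre $X$ may be reducible and arbitrarily singular.
Any proper flat model with integral special fibre is crepant (Remark~\ref{rem:irreducible}).

\begin{introtheorem}\label{thm:A}
Suppose that $d=2n\ge4$ and that $H^2(Y,\Oh_Y)$ is spanned by a class $\eta$ with $\eta^n\ne0$.
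Let $X$ be the special fibre of a crepant model $\cX$ of $Y$, and consider the conditions:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $X$ is quasi-$F$-split;
\item $X$ is $F$-split;
\item $\Dcr(\bH^{2n})$ has a nonzero slope-zero part;
\item $\Dpst(\bH^2)$ has a nonzero slope-zero part.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}. In particular $\hgt(X)\in\{1,\infty\}$.

If $\cX$ is regular and $X$ is reduced, then \textup{(iii)}$\Rightarrow$\textup{(ii)}.
If $\bH^2$ is semistable, then \textup{(iv)}$\Rightarrow$\textup{(iii)}.
\end{introtheorem}

By Hodge symmetry on $\widetilde Y$, the hypothesis holds for hyperk\"ahler varieties and for the singular primitive symplectic varieties of \cite{BL22}.
All four conditions are equivalent if $\cX$ is a semistable scheme or a smooth algebraic space, by the comparison theorems \cite{Tsu99,Ols07}.
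The smooth hyperk\"ahler case is Zou's first theorem.

We deduce Theorem~\ref{thm:A} from a formula that needs no symplectic hypothesis.
The subscript $<1$ denotes the part of an isocrystal with slopes less than one.

\begin{introtheorem}\label{thm:B}
Let $X$ be the special fibre of a crepant model $\cX$ of $Y$.
If $X$ is quasi-$F$-split, then
\[
  \hgt(X)=\dim\Dcr(\bH^d)_{<1}.
\]
If $\cX$ is regular and $X$ is reduced, then $X$ is quasi-$F$-split if and only if $\Dcr(\bH^d)_{<1}\ne0$.
\end{introtheorem}

For elliptic curves, the last assertion says that a reduced fibre of the minimal regular model is quasi-$F$-split exactly when the reduction is semistable.
Some condition on the model is needed for that assertion (Example~\ref{ex:sharp}).
We do not know whether regularity can be weakened to canonical singularities.

The proof embeds $H^d(X,W\Oh_X)_\QQ$ into $\Dcr(\bH^d)_{<1}$, and the embedding is bijective for regular $\cX$ (Theorem~\ref{thm:comparison}).
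This is an instance of the $p$-adic local invariant cycle statement conjectured by Wu \cite{Wu15}, who proves its slope $<1$ part for semistable models.
Like Berthelot, Esnault and R\"ulling \cite{BER12}, we use a semistable alteration and a trace map.
To compare classes on different models we use the growth of their ghost components, which are, up to powers of $p$, the coefficients of the logarithm of the Artin--Mazur group, as in Stienstra's work \cite{Sti87}.
Our trace comes from the lowest homotopy group of $\TR$.
Matsumoto \cite{Mat26} uses this group to study quasi-$F$-splitting under derived equivalence.

The next theorem takes place entirely in characteristic $p$.
Write $C$ for the Cartier operator.

\begin{introtheorem}\label{thm:C}
Let $X$ be a geometrically integral proper variety of dimension $2n\ge4$ over a perfect field of characteristic $p$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
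\item Suppose that $X$ is normal with smooth locus $U$, and that $H^0(U,\Omega^2_U)$ is spanned by a closed, nowhere degenerate form $\sigma$. Then
\[
  X\text{ is quasi-}F\text{-split}\iff X\text{ is }F\text{-split}\iff C(\sigma)\ne0.
\]
If $X$ is smooth, the first equivalence holds without assuming that $\sigma$ is closed.
\item Suppose that $\omega_X\simeq\Oh_X$ and that $H^2(X,\Oh_X)$ is spanned by a class $\eta$ with $\eta^n\ne0$. Then $X$ is quasi-$F$-split if and only if it is $F$-split. Here $X$ may be an algebraic space.
\end{enumerate}
\end{introtheorem}

Part (a) is Zou's theorem on primitive symplectic varieties with Hodge-goodness and smoothness deleted.
It covers all irreducible symplectic varieties of dimension at least four in the sense of Fu and Li \cite{FL21}, liftable or not.
The relation between $F$-splitting and $C(\sigma)$ appears in Druel's work \cite{Dru10}.
What is new is that $C(\sigma)=0$ rules out every finite height.
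The reason is that, for $n\ge2$, the volume form then has local primitives that agree up to forms lifting to closed forms in characteristic zero.
Part (b) is a short application of Yobuko's argument for products \cite{Yob23}.

Finally, \cite[\S6]{Zou26} leaves open whether a specialisation of a Hodge-good variety can have finite height greater than one.
This is excluded there for $p>n$ over a smooth base, when $h^1(\Oh)$ vanishes on all fibres and $h^2(T)$ is constant.
None of these hypotheses is needed.

\begin{introtheorem}\label{thm:D}
Let $S$ be an irreducible scheme of finite type over $k$.
Let $f\colon\cX\to S$ be a smooth proper morphism of schemes whose fibres are geometrically connected of dimension $2n\ge4$, with trivial canonical bundle.
If one fibre is Hodge-good, then every geometric fibre has height $1$ or $\infty$.
\end{introtheorem}

Sections~\ref{sec:prelim} and~\ref{sec:models} reduce the height of a special fibre to its top Witt vector cohomology.
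Section~\ref{sec:ghost} relates this group to $\Dcr$, and Section~\ref{sec:main} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:symplectic} and~\ref{sec:family}.
Examples are in Section~\ref{sec:examples}.

\subsection{Conventions}

The field $k$ is perfect of characteristic $p$, with $W=W(k)$ and $K_0=W[1/p]$.
Cohomology is taken on the \'etale site.
Slopes are normalised so that $\Dcr(\QQ_p(-1))$ has slope one.
We compute $\Dpst$ as $\Dst$ over a sufficiently large finite extension of $K$; its slopes do not depend on that extension.
For a proper algebraic space $Z$ of dimension $d$ over $k$, we put
\[
  M(Z)=\varprojlim_m H^d(Z,W_m\Oh_Z).
\]
Its dualising sheaf $\omega_Z$ satisfies $\Hom(\mathcal F,\omega_Z)=H^d(Z,\mathcal F)^\vee$ for coherent $\mathcal F$.

\section{Preliminaries on heights and slopes}\label{sec:prelim}

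\subsection{The height and the top Witt vector cohomology}

The sheaves $Q_m$ are coherent, $Q_1=F_*\Oh_X$, and for $m\ge2$ there are exact sequences
\begin{equation}\label{eq:Q}
  F^m_*\Oh_X\xrightarrow{\ V^{m-1}\ }Q_m\longrightarrow Q_{m-1}\longrightarrow0;
\end{equation}
see \cite[\S2]{KTTWYY}.
Since $\Phi_m$ kills every $a$ with $a^p=0$, a quasi-$F$-split space is reduced.
The following lemma is a form of Yobuko's comparison of heights \cite{Yob19,Yob23}.

\begin{lemma}\label{lem:height}
Let $X$ be a proper algebraic space of dimension $d$ over $k$.
Suppose that $H^0(X,\omega_X)$ is spanned by a section defining an injection $\Oh_X\to\omega_X$, and that $V$ is injective on $M=M(X)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item If $X$ is quasi-$F$-split, then $\hgt(X)=\dim_{K_0}M_\QQ$.
\item If $\omega_X\simeq\Oh_X$ and $M_\QQ\ne0$, then $X$ is quasi-$F$-split.
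\end{enumerate}
\end{lemma}

\begin{proof}
The functor $H^d$ is right exact and the groups $H^d(X,W_m\Oh_X)$ have finite length.
Hence
\[
  H^d(X,W_m\Oh_X)=M/V^mM,\qquad H^d(X,Q_m)=M/(V^mM+pM).
\]
Choose $e\in M$ lifting a basis of the line $M/VM=H^d(X,\Oh_X)$.
Each $V^jM/V^{j+1}M$ is a line spanned by $V^je$, and $H^d(\Phi_m)$ sends the class of $e$ to that of $Fe$.

If $Fe=0$, then $H^d(\Phi_m)=0$ for all $m$, so $\hgt(X)=\infty$.
Also $pe=VFe=0$, so $pM=0$.
Both assertions are then vacuous.

Otherwise there is $h\ge1$ with $Fe\in V^{h-1}M\smallsetminus V^hM$.
Multiplication by $p=VF$ maps $V^jM/V^{j+1}M$ bijectively to $V^{j+h}M/V^{j+h+1}M$.
By completeness it is injective on $M$, with image $V^hM$.
So $M$ is free of rank $h$ over $W$, and $H^d(X,Q_m)=M/V^{\min(m,h)}M$.
In particular $H^d(\Phi_m)$ is injective exactly when $m\ge h$.

Let $r\colon Q_m\to\Oh_X\subset\omega_X$ be a retraction. Then $m\ge h$.
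The surjection $Q_m\to Q_h$ is bijective on $H^d$, so by duality $r$ factors through $Q_h$.
This proves (1).
If $\omega_X\simeq\Oh_X$, the map $\Hom(Q_h,\Oh_X)\to\Hom(\Oh_X,\Oh_X)$ is dual to $H^d(\Phi_h)$.
It is therefore surjective, which proves (2).
\end{proof}

\subsection{Slopes below one}

The next two lemmas follow the arguments of \cite[\S4]{Zou26}.
For an isocrystal $D$ put $\delta(D)=\sum_{\lambda<1}(1-\lambda)\dim D_\lambda$.

\begin{lemma}\label{lem:slopes}
Let $D$ be an isocrystal with nonnegative slopes and $\delta(D)\le1$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item Either $D_{<1}=0$, or $D_{<1}$ is simple, of some dimension $h$ and of slope $1-1/h$.
\item Let $n\ge2$, and let $\Sym^nD\to E$ be a morphism of isocrystals that is surjective on the parts of slope $<1$. If $E_{<1}\ne0$, then $D_{<1}$ and $E_{<1}$ are lines of slope zero.
\end{enumerate}
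\end{lemma}

\begin{proof}
Over $\overline k$, a simple summand of slope $a/b<1$, in lowest terms, has dimension $b$ and contributes $b-a\ge1$ to $\delta(D)$.
This gives (1).
In (2), $D$ has a slope less than $1/n\le1/2$, so $h=1$.
Then $(\Sym^nD)_{<1}$ is a line of slope zero.
\end{proof}

Call a $p$-adic representation $\bH$ of $G_K$ \emph{effective} if it is potentially semistable and $\Fil^0\DdR(\bH)=\DdR(\bH)$.
Write $\gr^0\bH=\DdR(\bH)/\Fil^1$, and let $\pr$ be the projection to it.
The functor $\gr^0$ is exact, and subquotients of effective representations are effective.
The representations $\bH^q$ are effective, with $\gr^0\bH^q=H^q(\widetilde Y,\Oh)=H^q(Y,\Oh_Y)$.

\begin{lemma}\label{lem:admissible}
Let $\bH$ be effective, and let $D$ be $\Dcr(\bH)$ or $\Dpst(\bH)$.
Then $D$ has nonnegative slopes, the monodromy operator $N$ kills $D_{<1}$, and $\delta(D)\le\dim\gr^0\bH$.
The map $\pr$ is nonzero on every nonzero subisocrystal of $D_{<1}$.
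\end{lemma}

\begin{proof}
After extending $K$, we may assume that $\bH$ is semistable and $D=\Dst(\bH)$.
This module is weakly admissible: $t_H(S)\le t_N(S)$ for every subobject $S$.
Since $N$ lowers slopes by one, $D_{<0}$ is a subobject.
It has $t_H\ge0$, so it vanishes.
Thus $N$ kills $D_{<1}$, and every subisocrystal $S\subset D_{<1}$ is a subobject.
We get
\[
  \dim S-\dim_K\pr(S_K)\le t_H(S)\le t_N(S)=\dim S-\delta(S),
\]
so $\delta(S)\le\dim_K\pr(S_K)$. The remaining assertions follow.
\end{proof}

\section{Crepant models}\label{sec:models}

In this section we verify the hypotheses of Lemma~\ref{lem:height} for a reduced special fibre.

\begin{remark}\label{rem:irreducible}
Let $\cX$ be any proper flat model of $Y$.
If $X$ is reduced, then $\cX$ is normal by Serre's criterion.
If $X$ is also irreducible, then $\omega_{\cX/\Oh_K}\simeq\Oh_\cX(aX)\simeq\Oh_\cX$ for some integer $a$.
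A nonreduced $X$ has infinite height.
So, in the setting of Theorem~\ref{thm:A}, every irreducible special fibre has height $1$ or $\infty$.
\end{remark}

\begin{lemma}\label{lem:crepant}
Let $\cX$ be a crepant model with $X$ reduced.
Then $H^0(X,\omega_X)$ is spanned by a section defining an injection $\Oh_X\to\omega_X$, and this is an isomorphism if $\cX$ is Cohen--Macaulay.
The $\Oh_K$-module $H^d(\cX,\Oh_\cX)$ is free of rank one.
\end{lemma}

\begin{proof}
Let $Z$ be the locus where $\cX$ is not Cohen--Macaulay.
It lies in $X$, because $Y$ has rational singularities.
It has codimension at least three in $\cX$, because $\cX$ is normal.
Let $j\colon X^\circ=X\smallsetminus Z\to X$ be the inclusion.
Adjunction trivialises $\omega_X$ on $X^\circ$.
Since $\omega_X$ satisfies $S_2$, we have $\omega_X\simeq j_*\Oh_{X^\circ}$, and the section $1$ gives the injection.

By Zariski's connectedness theorem, $X$ is geometrically connected.
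The completed strict henselisation of $\cX$ at a point of $Z$ is a domain of dimension at least three.
By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the punctured spectrum of its quotient by a uniformiser of $\Oh_K$ is connected.
So $X^\circ$ is geometrically connected, and the finite reduced $k$-algebra $H^0(X^\circ,\Oh)=H^0(X,\omega_X)$ equals $k$.

Finally, $H^d(\cX,\Oh)\otimes k=H^d(X,\Oh)$ and $H^d(\cX,\Oh)\otimes K=H^d(Y,\Oh)$ are both one-dimensional.
\end{proof}

We state the next lemma over a more general base, for use in Section~\ref{sec:family}.

\begin{lemma}\label{lem:expansion}
Let $A$ be a discrete valuation ring with uniformiser $\pi$ and residue field $k$.
Let $\cX$ be a proper flat algebraic space over $A$ with fibres of dimension $d$ and special fibre $X$, such that $H^d(\cX,\Oh)$ is free of rank one.
Assume that $A$ has characteristic zero, or that $H^{d-1}(\Oh)$ vanishes on the generic fibre.
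Put $\MM=\varprojlim_mH^d(\cX,W_m\Oh)$, and choose $e\in\MM$ lifting a basis of $H^d(\cX,\Oh)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item Each element of $\MM$ is uniquely a sum $\sum_{j\ge0}V^j([a_j]e)$ with $a_j\in A$.
\item The map $\MM\to M(X)$ is surjective. Its kernel consists of the sums with all $a_j\in\pi A$.
\item $V$ is injective on $M(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology of $\Oh$, and hence of $W_m\Oh$, vanishes above degree $d$.
So the transition maps are surjective, $e$ exists, and
\[
  H^d(\cX,W_{m-1}\Oh)\xrightarrow{\ V\ }H^d(\cX,W_m\Oh)\longrightarrow H^d(\cX,\Oh)\longrightarrow0
\]
is exact.
By induction, every element of $H^d(\cX,W_m\Oh)$ is a sum $\sum_{j<m}V^j([a_j]e)$.
On the generic fibre the map $V$ in this sequence is injective.
In characteristic zero this holds because the ghost map identifies $W_m\Oh$ with $\Oh^m$.
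In the other case it holds because $H^{d-1}(\Oh)=0$.
So the image of an element on the generic fibre determines $a_0,a_1,\dots$ in turn. This proves (1).

Such expansions also exist on $X$, so $\MM\to M(X)$ is surjective.
At level $m$, the kernel is the image of $H^d(\cX,W_m(\pi\Oh))$.
For $a\in\pi A$, multiplication by $[a]$ maps $W_m\Oh$ into $W_m(\pi\Oh)$.
Moreover $\pi\colon\Oh\to\pi\Oh$ is an isomorphism, by flatness.
The same induction therefore shows that this image consists of the sums with all $a_j\in\pi A$.
This proves (2), and (3) follows from (1) and (2).
\end{proof}

\section{Ghost components and crystalline slopes}\label{sec:ghost}

\subsection{Ghost sequences}

For a finite-dimensional $K$-vector space $E$, let $\mathcal B(E)$ be the space of sequences in $E$ modulo the bounded ones.
This is an exact functor of $E$.

Let $\cZ$ be a proper flat algebraic space over $\Oh_K$ with fibres of dimension $d$.
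Put $\cZ_r=\cZ\otimes\mathbb Z/p^r$ and $L(\cZ)=H^d(\cZ,\Oh)$, so that $H^d(\cZ_r,\Oh)=L(\cZ)/p^r$.
The ghost polynomial $w_m=\sum_{j\le m}p^jx_j^{p^{m-j}}$ induces a ring homomorphism $W_{m+1}(\Oh/p)\to\Oh/p^{m+1}$, and hence a map
\[
  w_m\colon M(\cZ_1)\longrightarrow L(\cZ)/p^{m+1}.
\]
Choose lifts $z_m\in L(\cZ)$ of $w_m(z)$.
The class of $(p^{-m}z_m)_m$ does not depend on this choice, and we obtain a map, functorial in $\cZ$,
\[
  \gh\colon M(\cZ_1)_\QQ\longrightarrow\mathcal B\bigl(H^d(\cZ_K,\Oh)\bigr).
\]
If $Z\subset\cZ_1$ is defined by a nilpotent ideal $I$, one power of $p$ kills all the sheaves $W_m(I)$.
So $M(\cZ_1)_\QQ=M(Z)_\QQ$, and we identify these groups.

For an effective representation $\bH$, define similarly
\[
  \gh\colon\Dcr(\bH)\longrightarrow\mathcal B(\gr^0\bH),\qquad x\longmapsto\bigl(p^{-m}\pr(\varphi^mx)\bigr)_m .
\]

\begin{lemma}\label{lem:injective}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
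\item If $L(\cZ)$ is free of rank one, then $\gh$ is injective on $M(\cZ_1)_\QQ$.
\item If $\bH$ is effective, then $\gh$ is injective on $\Dcr(\bH)_{<1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use Lemma~\ref{lem:expansion} for $\cZ$, and identify $L(\cZ)$ with $\Oh_K$ so that $w_0(e)=1$.
The ghost components of $z=\sum_jV^j([a_j]e)\in\MM$ are
\[
  w_m(z)=p^ma_m+\sum_{j<m}p^ja_j^{p^{m-j}}w_{m-j}(e).
\]
Suppose that $p^{-m}w_m(z)$ is bounded.
After multiplying $z$ by a power of $p$, we may assume that $w_m(z)\in p^{m+1}\Oh_K$ for all $m$.
Since $j+p^{m-j}\ge m+1$, induction gives $a_m\in p\Oh_K$ for all $m$.
So $z$ vanishes on the special fibre.

(2) The kernel $S$ is a $K_0$-subspace stable under $\varphi$, hence a subisocrystal.
Let $\Lambda\subset S$ be a $W$-lattice.
The sets $\pr(p^{-m}\varphi^m\Lambda)$ are bounded uniformly in $m$.
The slopes of $S$ are less than one, so $(p\varphi^{-1})^m$ tends to zero on $S$.
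Hence the lattices $p^{-m}\varphi^m\Lambda$ exhaust $S$.
The $K_0$-vector space $\pr(S)$ is thus bounded, and so it is zero.
By Lemma~\ref{lem:admissible}, $S=0$.
\end{proof}

\subsection{Semistable models}

Let $K'/K$ be finite, and let $\cX'$ be a projective strictly semistable scheme over $\Oh_{K'}$, with generic fibre $Y'$ of dimension $d$.
We view $\cX'$ as a scheme over $\Oh_K$ and put $\bH'=H^d_{\text{\'et}}(Y'\times_K\overline K,\QQ_p)$.
This representation is induced from $G_{K'}$, so its $\Dcr$ and $\DdR$ are those of $H^d_{\text{\'et}}(Y'\times_{K'}\overline K,\QQ_p)$ over $K'$.
It is effective, with $\gr^0\bH'=H^d(Y',\Oh)$.

\begin{proposition}\label{prop:semistable}
There is an isomorphism of isocrystals $q\colon\Dcr(\bH')_{<1}\to M(\cX'_1)_\QQ$ with $\gh\circ\,q=\gh$.
\end{proposition}

\begin{proof}
Let $\pi'$ be a uniformiser and $k'$ the residue field of $K'$.
Give $\cX'$ the log structure defined by its special fibre $X'$.
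Let $P$ be the $p$-completed divided power envelope of $W(k')[t]\to\Oh_{K'}/p$, $t\mapsto\pi'$, with the log structure defined by $t$ and the Frobenius $t\mapsto t^p$.
Write $\mathscr D=H^d_{\mathrm{crys}}(\cX'_1/P)$ for log crystalline cohomology, and $D$ for the rational Hyodo--Kato cohomology of $X'$ in degree $d$.
We use three known results.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item The specialisation $\mathscr D_\QQ\to D$ at $t=0$ has a Frobenius-equivariant linear section $\iota$.
Its composite with the specialisation at $t=\pi'$ is the Hyodo--Kato map $D\to H^d_{\mathrm{dR}}(Y')$ \cite[\S5]{HK94}, \cite[\S4.4]{Tsu99}.
\item As a $(\varphi,N)$-module, $D$ is $\Dst$ of $H^d_{\text{\'et}}(Y'\times_{K'}\overline K,\QQ_p)$.
On $\ker N$, the Hyodo--Kato map corresponds to the inclusion $\Dcr\subset\DdR$.
The de Rham comparison isomorphism used here is functorial for all smooth proper varieties \cite[Theorem~0.2]{Tsu99}, \cite[Theorem~A1]{Tsu02}.
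\item Evaluation on the thickenings $W_m(X')$, which is the edge map of the slope spectral sequence, induces an isomorphism $D_{<1}\simeq M(X')_\QQ$ \cite[Theorem~4.19]{HK94}, \cite[Theorem~3.1]{Lor02}; see also \cite[\S2]{BER12}.
\end{enumerate}
By (b) and Lemma~\ref{lem:admissible}, $D_{<1}=\Dcr(\bH')_{<1}$.

Give $W_m(\cX'_1)$ the Teichm\"uller log structure and the usual divided powers on the image of $V$.
It is a divided power thickening of $\cX'_1$ over $P$, through $t\mapsto[\pi']$.
Evaluation on these thickenings is a Frobenius-equivariant map $\mathrm{ev}\colon\mathscr D\to M(\cX'_1)$.
Put $q=\mathrm{ev}\circ\iota$ on $D_{<1}$.
After reduction modulo $\pi'$ this is the map in (c), so $q$ is an isomorphism.

The homomorphism $w_m\colon W_{m+1}(\Oh/p)\to\Oh/p^{m+1}$ respects divided powers.
It sends $[a]$ to $\tilde a^{p^m}$ for any lift $\tilde a$ of $a$, and the same rule defines it on log structures.
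So it is a morphism of log thickenings
\[
  (\cX'_1\subset\cX'_{m+1})\longrightarrow\bigl(\cX'_1\subset W_{m+1}(\cX'_1)\bigr)
\]
which is the $m$-th power of Frobenius on $\cX'_1$.
On the base, the composite $P\to W_{m+1}(\Oh_{K'}/p)\to\Oh_{K'}/p^{m+1}$ is $\varphi^m$ followed by $t\mapsto\pi'$.
By functoriality of crystalline cohomology, for $z\in\mathscr D$ the class $w_m(\mathrm{ev}(z))$ is the value of $\varphi^mz$ on the thickening $\cX'_{m+1}$.
This value is the image of $(\varphi^mz)|_{t=\pi'}$ under
\[
  H^d_{\mathrm{dR}}(\cX')\longrightarrow L(\cX')\longrightarrow L(\cX')/p^{m+1}.
\]
Given $x\in D_{<1}$, apply this to an element $z$ representing a multiple $p^c\iota(x)$.
By (a) and (b) we obtain $\gh(q(x))=\gh(x)$.
\end{proof}

\subsection{A trace for regular models}

We need a trace that is compatible with ghost components.

\begin{proposition}\label{prop:trace}
Let $f\colon\cX'\to\cX$ be a surjective morphism of integral algebraic spaces, both proper and flat over $\Oh_K$ with fibres of dimension $d$.
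Suppose that $\cX$ is regular.
Then there are an additive map $\tau\colon M(\cX'_1)\to M(\cX_1)$ and an $\Oh_K$-linear map $\tau_0\colon L(\cX')\to L(\cX)$ such that
\[
  w_m\circ\tau=\tau_0\circ w_m,\qquad\tau_0\circ f^*=\deg f .
\]
\end{proposition}

\begin{proof}
For a noetherian algebraic space $Z$, let $\TR^m(Z)$ be the $p$-typical topological restriction homology of its category of perfect complexes, so that $\TR^1=\THH$.
For a commutative ring $A$, the spectrum $\TR^m(A)$ is connective and $\pi_0\TR^m(A)=W_m(A)$, compatibly with restriction and Frobenius \cite[Theorem~3.3]{HM97}.
In particular $F^m\colon\TR^{m+1}\to\TR^1$ induces $w_m$ on $\pi_0$.

As a localising invariant, $\TR^m$ satisfies Nisnevich descent \cite[Appendix~A]{CMNN20}.
If $\dim Z\le d$, the Nisnevich topos of $Z$ has homotopy dimension at most $d$ \cite[\S3]{CM21}.
The descent spectral sequence then gives
\[
  \pi_{-d}\TR^m(Z)=H^d(Z,W_m\Oh_Z).
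\]
Here Nisnevich and \'etale cohomology agree, since $W_m\Oh$ is an iterated extension of copies of $\Oh$.
We apply this to $\cX_r$ and $\cX'_r$, which have dimension $d$.

As $\cX$ is regular, $f$ has finite Tor-dimension.
Both spaces are flat over $\mathbb Z_p$, so the same holds for $f_r\colon\cX'_r\to\cX_r$, and $Rf_{r*}$ commutes with reduction in $r$.
Thus $Rf_{r*}$ preserves perfect complexes and induces maps
\[
  \tau_{m,r}\colon H^d(\cX'_r,W_m\Oh)\longrightarrow H^d(\cX_r,W_m\Oh).
\]
They commute with restriction, with Frobenius, and with reduction in $r$.
Put $\tau=\varprojlim_m\tau_{m,1}$ and $\tau_0=\varprojlim_r\tau_{1,r}$.
The map $\tau_0$ is $\Oh_K$-linear because $Rf_{r*}$ is.

For $z\in M(\cX'_1)$, lift its image in $H^d(\cX'_1,W_{m+1}\Oh)$ to $\tilde z\in H^d(\cX'_{m+1},W_{m+1}\Oh)$, using right exactness.
Then
\[
  w_m(\tau z)=F^m\tau_{m+1,m+1}(\tilde z)=\tau_{1,m+1}(F^m\tilde z)=\tau_0w_m(z).
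\]
By the projection formula, $\tau_{1,r}f^*$ is multiplication by the class of $Rf_{r*}\Oh$ in $\pi_0\THH(\cX_r)$.
This ring acts on the lowest homotopy group $H^d(\cX_r,\Oh)$ through $H^0(\cX_r,\Oh)$.
There the class of a perfect complex is its rank, which in our case is $\deg f$.
\end{proof}

\section{The height formula and the dichotomy}\label{sec:main}

We keep $Y$, $\widetilde Y$ and $\bH^q$ as in the introduction.

\subsection{Comparison with the generic fibre}

\begin{theorem}\label{thm:comparison}
Let $\cX$ be a crepant model of $Y$ with reduced special fibre $X$.
There is an injective morphism of isocrystals
\[
  j\colon M(X)_\QQ\longrightarrow\Dcr(\bH^d)_{<1}.
\]
It is bijective if $\cX$ is regular.
\end{theorem}

\begin{proof}
By Chow's lemma for algebraic spaces and de Jong's theorem \cite[Theorem~6.5]{dJ96}, there is an alteration $f\colon\cX'\to\cX$ such that $\cX'$ is a projective strictly semistable scheme over some $\Oh_{K'}$ and $Y'\to Y$ factors through $\widetilde Y$.
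Pullback embeds $\bH^d$ in $\bH'$.
The quotient is effective, with
\[
  \gr^0(\bH'/\bH^d)=H^d(Y',\Oh)/f^*H^d(Y,\Oh).
\]

Let $y\in M(X)_\QQ$, and put $x=q^{-1}(f^*y)\in\Dcr(\bH')_{<1}$.
Proposition~\ref{prop:semistable} gives $\gh(x)=f^*\gh(y)$.
So $\gh$ kills the image of $x$ in $\Dcr(\bH'/\bH^d)_{<1}$, and this image is zero by Lemma~\ref{lem:injective}(2).
Since $\Dcr$ is left exact, $x$ lies in $\Dcr(\bH^d)_{<1}$.
Define $j(y)=x$.
Then $j$ is a morphism of isocrystals with $\gh\circ j=\gh$.
It is injective by Lemmas~\ref{lem:crepant} and~\ref{lem:injective}(1).

Now let $\cX$ be regular and $x\in\Dcr(\bH^d)_{<1}$.
Put $y=(\deg f)^{-1}\tau(q(f^*x))$.
Propositions~\ref{prop:semistable} and~\ref{prop:trace} give
\[
  \gh(j(y))=\gh(y)=(\deg f)^{-1}\tau_0f^*\gh(x)=\gh(x).
\]
Hence $j(y)=x$ by Lemma~\ref{lem:injective}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both assertions $X$ is reduced.
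By Lemmas~\ref{lem:crepant} and~\ref{lem:expansion}(3), it satisfies the hypotheses of Lemma~\ref{lem:height}.

If $X$ is quasi-$F$-split, then $\hgt(X)=\dim M(X)_\QQ$, and in particular $M(X)_\QQ\ne0$.
Since $\gr^0\bH^d$ is a line, $\Dcr(\bH^d)_{<1}$ is zero or simple by Lemmas~\ref{lem:admissible} and~\ref{lem:slopes}(1).
The injection $j$ is therefore bijective, which gives the formula.

Conversely, suppose that $\cX$ is regular and $\Dcr(\bH^d)_{<1}\ne0$.
Then $M(X)_\QQ\ne0$ by Theorem~\ref{thm:comparison}, and $\omega_X\simeq\Oh_X$.
Lemma~\ref{lem:height}(2) shows that $X$ is quasi-$F$-split.
\end{proof}

\subsection{The symplectic case}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The cokernel of the cup product $\Sym^n\bH^2\to\bH^{2n}$ is effective.
Its $\gr^0$ is $H^{2n}(Y,\Oh)/K\eta^n=0$.
By Lemma~\ref{lem:admissible}, its $\Dpst$ has no slope below one.
So
\[
  \Sym^n\Dpst(\bH^2)\longrightarrow\Dpst(\bH^{2n})
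\]
is surjective on the parts of slope $<1$.
The same lemma gives $\delta(\Dpst(\bH^2))\le1$.
Now apply Lemma~\ref{lem:slopes}(2).
If $\Dcr(\bH^{2n})_{<1}\ne0$, then both this isocrystal and $\Dpst(\bH^2)_{<1}$ are lines of slope zero.

This proves (iii)$\Rightarrow$(iv).
Together with Theorem~\ref{thm:B}, it shows that (i) implies (ii) and (iii), and that (iii) implies (ii) when $\cX$ is regular and $X$ is reduced.
The implication (ii)$\Rightarrow$(i) is trivial.

Finally, suppose that $\bH^2$ is semistable and that (iv) holds.
Let $x$ span the line $\Dst(\bH^2)_{<1}$.
By Lemma~\ref{lem:admissible}, $x$ lies in $\Dcr(\bH^2)$ and $\pr(x)$ is a nonzero multiple of $\eta$.
So $\pr(x^n)=\pr(x)^n\ne0$, and $x^n$ spans a line of slope zero in $\Dcr(\bH^{2n})$.
\end{proof}

\section{Symplectic varieties in characteristic $p$}\label{sec:symplectic}

This section uses nothing from Sections~\ref{sec:models}--\ref{sec:main}.
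Let $U$ be a smooth $k$-variety of dimension $d$.
We do not assume that $U$ is proper.

\subsection{An obstruction to quasi-$F$-splitting}

Serre's map \cite{Ser58}
\[
  s_m\colon W_m\Oh_U\to\Omega^1_U,\qquad(x_0,\dots,x_{m-1})\longmapsto\sum_jx_j^{p^{m-1-j}-1}\,dx_j,
\]
is additive, kills $FW_m\Oh_U\supset pW_m\Oh_U$, and satisfies $s_m([a]^px)=a^{p^m}s_m(x)$.
So each local $(d-1)$-form $\beta$ defines an $\Oh_U$-linear map
\[
  \lambda_{m,\beta}\colon Q_m\to\omega_U,\qquad x\longmapsto C^m\bigl(s_m(x)\wedge\beta\bigr),
\]
with $\lambda_{m,\beta}\circ\Phi_m=0$.
Call $\beta$ \emph{negligible} if $\lambda_{m,\beta}=0$ for all $m$.
This is a local condition.

\begin{proposition}\label{prop:obstruction}
Suppose that $H^0(U,\Oh_U)=k$ and that $\omega_U$ has a global generator $\upsilon$.
Suppose that, on some open cover, $\upsilon=d\beta_i$ with all differences $\beta_i-\beta_j$ negligible.
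Then $U$ is not quasi-$F$-split.
\end{proposition}

\begin{proof}
The maps $\lambda_{m,\beta_i}$ glue to a global map $\lambda_m\colon Q_m\to\omega_U$ with $\lambda_m\circ\Phi_m=0$.
Since $C$ kills exact forms,
\[
  \lambda_m(V^{m-1}[g])=C^m(dg\wedge\beta_i)=-C^m(g\upsilon).
\]
By duality for the finite morphism $F^m$, every linear map $F^m_*\Oh_U\to\omega_U$ has the form $g\mapsto C^m(g\upsilon')$ with $\upsilon'\in H^0(U,\omega_U)=k\upsilon$.
It is therefore a scalar multiple of $\lambda_m\circ V^{m-1}$.

Assume that $m=\hgt(U)$ is finite, and choose $r\colon Q_m\to\omega_U$ with $r(1)=\upsilon$.
For a suitable $c\in k$, the map $r-c\lambda_m$ vanishes on the image of $V^{m-1}$, and it still sends $1$ to $\upsilon$.
For $m=1$ this is absurd.
For $m\ge2$ the map factors through $Q_{m-1}$ by \eqref{eq:Q}, which contradicts the minimality of $m$.
\end{proof}

To recognise negligible forms we use local lifts.
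Call an open subset $\Spec A\subset U$ \emph{small} if it has \'etale coordinates $t_1,\dots,t_d$ that are units.
Small open sets form a basis of the topology.
Let $\widetilde A$ be the $p$-complete formally \'etale lift of $A$ over $W[t_1^{\pm1},\dots,t_d^{\pm1}]$, with the Frobenius lift $\phi(t_i)=t_i^p$.
Its continuous de Rham complex $\tOm^\bullet$ is $p$-torsion-free and reduces to $\Omega^\bullet_A$.
The operator $\tF=p^{-i}\phi^*$ on $\tOm^i$ is multiplicative, satisfies $d\tF=p\tF d$, and lifts the inverse Cartier operator.

\begin{lemma}\label{lem:negligible}
The reduction of a closed form $\tilde\beta\in\tOm^{d-1}$ is negligible.
\end{lemma}

\begin{proof}
We have $\tOm^i=\bigoplus_at^a\tF(\tOm^i)$, where $a$ runs over $\{0,\dots,p-1\}^d$.
Define $\psi\bigl(\sum_at^a\tF\omega_a\bigr)=\omega_0$.
The formula
\[
  d(t^a\tF\omega)=t^a\tF\Bigl(\sum_ia_i\dlog t_i\wedge\omega+p\,d\omega\Bigr)
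\]
shows that $\psi d=p\,d\psi$.
On $d$-forms, $\psi$ reduces to $C$.

Lift $x\in W_m(A)$ to $W_m(\widetilde A)$, and let $w\in\widetilde A$ be the last ghost component of the lift.
Then $dw=p^{m-1}\tilde s$, where $\tilde s$ lifts $s_m(x)$.
As $\tilde\beta$ is closed,
\[
  p^{m-1}\psi^m(\tilde s\wedge\tilde\beta)=\psi^md(w\tilde\beta)=p^m\,d\psi^m(w\tilde\beta).
\]
So $\psi^m(\tilde s\wedge\tilde\beta)$ is divisible by $p$.
\end{proof}

\subsection{Primitives of the symplectic volume form}

Now let $d=2n$.
A $2$-form $\sigma$ has a divided power $\sigma^{[n]}$, given by its Pfaffian.
If $\sigma=\sum_j\omega_j$ with each $\omega_j$ a product of two $1$-forms, then
\begin{equation}\label{eq:divided}
  \sigma^{[n]}=\sum_{j_1<\dots<j_n}\omega_{j_1}\wedge\dots\wedge\omega_{j_n}.
\end{equation}
In $\tOm^\bullet$ this expression equals $\sigma^n/n!$.
If $\sigma$ is nowhere degenerate, then $\sigma^{[n]}$ generates $\omega_U$, also when $p\le n$.

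\begin{proposition}\label{prop:primitives}
If $n\ge2$ and $\sigma$ is locally exact, then $\sigma^{[n]}$ has local primitives whose differences are negligible.
\end{proposition}

\begin{proof}
Locally write $\sigma=\sum_jdf_j\wedge dg_j$, and put
\[
  \beta=\sum_{j_1<\dots<j_n}f_{j_1}\,dg_{j_1}\wedge(df_{j_2}\wedge dg_{j_2})\wedge\dots\wedge(df_{j_n}\wedge dg_{j_n}).
\]
Then $d\beta=\sigma^{[n]}$ by \eqref{eq:divided}.
Let $\beta'$ come from a second presentation $\sigma=\sum_jdf'_j\wedge dg'_j$.
We show that $\beta'-\beta$ is negligible on every small open set where both are defined.

Lift all the functions to $\widetilde A$.
This gives lifts $\tilde\beta,\tilde\beta'$ of $\beta,\beta'$ and lifts $\rho,\rho'$ of $\sigma$, with $d\tilde\beta=\rho^n/n!$ and $d\tilde\beta'=\rho'^n/n!$.
The $1$-form $\alpha=\sum\tilde f'_j\,d\tilde g'_j-\sum\tilde f_j\,d\tilde g_j$ satisfies $d\alpha=\rho'-\rho$, so it is closed modulo $p$.
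By the Cartier isomorphism, $\alpha=\tF\alpha_1+da+p\alpha_2$ for a function $a$ and $1$-forms $\alpha_1,\alpha_2$.
Hence
\[
  \rho'-\rho=p\,\tF(d\alpha_1)+p\,d\alpha_2 .
\]
Each $d\alpha_i$ is a finite sum of forms $du\wedge dv$.
The form $\tF(du)$ is closed, and $p\tF(du)=d\phi(u)$.
So $\rho'-\rho$ is a finite sum of terms $p\,x\wedge y$, where $x$ and $y$ are closed $1$-forms and $px$ is exact.

We pass from $\rho$ to $\rho'$ by adding these terms one at a time.
Every intermediate form $\theta$ is a sum of products of an exact $1$-form and a closed $1$-form.
Since $n\ge2$, formula \eqref{eq:divided} with $n-1$ in place of $n$ shows that $\theta^{n-1}/(n-1)!$ lies in $d\tOm^{2n-3}$.
As $(x\wedge y)^2=0$, we get
\[
  \frac{(\theta+p\,x\wedge y)^n}{n!}-\frac{\theta^n}{n!}=p\,x\wedge y\wedge\frac{\theta^{n-1}}{(n-1)!}\in p\,d\tOm^{2n-1}.
\]
Summing, $d(\tilde\beta'-\tilde\beta)=p\,d\xi$ for some $\xi\in\tOm^{2n-1}$.
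The closed form $\tilde\beta'-\tilde\beta-p\xi$ lifts $\beta'-\beta$, so Lemma~\ref{lem:negligible} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Since $X$ is normal, $H^0(U,\Oh_U)=k$.
Put $\upsilon=\sigma^{[n]}$, and write $C(\sigma)=c\sigma$ with $c\in k$.
If $c=0$, then $\sigma$ is locally exact.
By Propositions~\ref{prop:primitives} and~\ref{prop:obstruction}, $U$ is not quasi-$F$-split, and so neither is $X$.

Suppose that $c\ne0$.
Locally $\sigma$ is a sum of forms $g^p\dlog t_i\wedge\dlog t_j$ and $df\wedge dg$, each a product of two closed $1$-forms.
Since $C$ is multiplicative on closed forms, \eqref{eq:divided} gives $C(\upsilon)=C(\sigma)^{[n]}=c^n\upsilon$.
So $g\mapsto C(g\upsilon)/(c^n\upsilon)$ is an $F$-splitting of $U$.
It extends to $X$ by normality.

If $X$ is smooth and quasi-$F$-split, its Hodge--de Rham spectral sequence degenerates at $E_1$ \cite[Theorem~1.1]{Pet25}.
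Then $\sigma$ is automatically closed, which gives the last assertion.

(b) The kernel $J$ of $Q_m\to Q_1$ has square zero, because $V(x)V(y)=pV(xy)$.
If $F\eta=0$, then $\Phi_m(\eta)$ comes from $H^2(X,J)$, so $\Phi_m(\eta^2)=\Phi_m(\eta)^2=0$.
Since $\eta^2\ne0$, no $\Phi_m$ has a retraction.
If $F\eta\ne0$, then $F\eta$ is a nonzero multiple of $\eta$, and $F(\eta^n)\ne0$.
So Frobenius is injective on the line $H^{2n}(X,\Oh_X)$, and $X$ is $F$-split by duality.
\end{proof}

\section{The height in a family}\label{sec:family}

We use two results of \cite{Zou26}.
The Hodge-good locus in a smooth proper family is open \cite[Lemma~6.1]{Zou26}.
If $Z$ is Hodge-good of dimension $2n\ge4$ and $M(Z)_\QQ\ne0$, then all its even Artin--Mazur groups have height one \cite[Corollary~4.15]{Zou26}.
In other words, each $H^{2i}(Z,W\Oh_Z)$ with $1\le i\le n$ is free of rank one and of slope zero.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
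Let $X$ be a quasi-$F$-split geometric fibre.
The Hodge-good locus is open and dense in $S$, and it stays so after extending $k$.
We may therefore assume that $k$ is algebraically closed and that $X$ lies over a closed point.
Pulling back to a suitable curve, we may also assume that $S$ is a smooth connected curve, that $X$ lies over $s\in S(k)$, and that the geometric generic fibre $Z$ is Hodge-good.

Lemma~\ref{lem:expansion} applies over $\Oh_{S,s}$, because $H^{2n-1}(Z,\Oh_Z)=0$.
So Lemma~\ref{lem:height} gives $\hgt(X)=\dim M(X)_\QQ$.

The rational crystalline cohomology groups of the geometric fibres are the fibres of convergent $F$-isocrystals $\mathcal E^q$ on $S$, compatibly with cup products \cite[\S3]{Ogu84}, \cite[Appendix]{Mor19}.
Their parts of slope $<1$ are the groups $H^q(W\Oh)_\QQ$ \cite[II, 3.5]{Ill79}.
The Newton polygon of a convergent $F$-isocrystal rises under specialisation \cite[Theorem~3.12]{Ked22}, so $\delta$ cannot increase.

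Since $M(X)_\QQ\ne0$, we get $M(Z)_\QQ\ne0$.
Thus $H^2(Z,W\Oh)$ and $H^{2n}(Z,W\Oh)$ are free of rank one and of slope zero.
If $x$ generates the first, it lifts a generator $\eta$ of $H^2(Z,\Oh)$.
Then $x^n$ lifts $\eta^n\ne0$, so it generates the second.
At the generic point we therefore have $\delta(\mathcal E^2)=1$, and $\delta=0$ for the cokernel of $\Sym^n\mathcal E^2\to\mathcal E^{2n}$.
Hence $\delta(\mathcal E^2_s)\le1$, and the cokernel has no slope below one at $s$.
By Lemma~\ref{lem:slopes}(2), $M(X)_\QQ$ is a line. So $\hgt(X)=1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Lines on singular cubics]
Take a cubic hypersurface in $\mathbb P^5_k$, with arbitrary singularities, whose scheme of lines $X$ has dimension four.
Lift the cubic to $W$ so that the generic fibre is smooth.
The relative scheme of lines is the zero locus of a section of a rank four bundle on the Grassmannian, and its fibres have the expected dimension.
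So it is flat and a local complete intersection, and its dualising sheaf is trivial by adjunction.
Its generic fibre is hyperk\"ahler \cite{BD85}.
If $X$ is reduced, this model is crepant.
Theorem~\ref{thm:A} thus gives $\hgt(X)\in\{1,\infty\}$ for all such cubics, in every characteristic.
\end{example}

\begin{example}[No slope criterion in Theorem~\ref{thm:C}]
Let $k$ be algebraically closed of characteristic $2$.
Let $E$ be an Enriques surface with an \'etale $K3$ double cover $S$, and let $\iota$ be the covering involution.
The surface $E$ is $F$-split \cite[\S3]{Yob23}, so $S$ is too, and $C$ does not kill its $2$-form.

Let $n\ge3$ be odd. Then $\iota$ acts freely on $S^{[n]}$, since an invariant subscheme has even length.
Pulling back to the complement of the diagonals in $S^n$ shows that the usual symplectic form $\sigma$ spans $H^0(S^{[n]},\Omega^2)$ and that $C(\sigma)\ne0$.
An involution of a line is trivial in characteristic $2$, so $\sigma$ descends to $X=S^{[n]}/\iota$.

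By Theorem~\ref{thm:C}(a), $X$ is $F$-split.
It is not Hodge-good, because its \'etale double cover gives $H^1(X,\Oh_X)\ne0$.
By \cite{dCM02}, $H^2_{\mathrm{crys}}(X/W)_\QQ$ is the sum of $H^2_{\mathrm{crys}}(E/W)_\QQ$ and the line of the exceptional divisor, so it has pure slope one.
Thus the condition $C(\sigma)\ne0$ cannot be replaced by the existence of a slope-zero part.
\end{example}

\begin{example}[The hypotheses]\label{ex:sharp}
A $K3$ surface $S$ of finite height $h>1$ shows that Theorems~\ref{thm:A} and~\ref{thm:C} fail in dimension two.
If $S'$ is an ordinary $K3$ surface, then $S\times S'$ is a symplectic fourfold that is quasi-$F$-split but not $F$-split \cite{Yob23}.
So the condition $h^{2,0}=1$ in Theorem~\ref{thm:C}(a) cannot be dropped.

Finally, let $p\ge5$, let $\pi$ be a uniformiser of $K$, and let $y^2=x^3+ax+b$ be an elliptic curve over $\Oh_K$.
Its generic fibre has $\Dcr(\bH^1)_{<1}\ne0$.
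The equation $y^2=x^3+\pi^4ax+\pi^6b$ defines another crepant model of that fibre.
Its special fibre is a cuspidal cubic, which is reduced, has additive formal Picard group, and is not quasi-$F$-split.
So regularity cannot be omitted from the last assertion of Theorem~\ref{thm:B}.
\end{example}

\end{document}
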